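\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corol}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ol}{\overline}

\begin{document}

\title{Unique ergodicity of generalized Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A05, 37A40, 37B05, 60J10, 03E15}
\keywords{Generalized Bratteli diagram, tail-invariant measure, unique ergodicity, infinite non-negative matrix}

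\begin{abstract}
Bezuglyi, Jorgensen, Karpel and Sanadhya stated that the tail-invariant measure built from the Perron eigenvector of a stationary generalized Bratteli diagram is unique when the incidence matrix is positive recurrent. We show that positive recurrence is neither sufficient nor necessary for unique ergodicity, and we replace it by an exact criterion.

The main results are as follows. $(i)$ For every generalized Bratteli diagram, the number of ergodic tail-invariant probability measures is given by a formula in the incidence matrices. $(ii)$ For every stationary diagram, a single number decides whether there is no probability measure, exactly one, or more than one. $(iii)$ For a recurrent matrix, we give necessary and sufficient conditions for uniqueness of the Perron measure, both finite and $\sigma$-finite. $(iv)$ If a power of the matrix has positive diagonal, the ergodic measures correspond to its extremal eigenvectors; for a class of banded matrices we list them. $(v)$ No Borel condition on the matrix characterizes unique ergodicity, even among positive recurrent matrices with all row sums equal to two.
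\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns measures on the path space of a generalized Bratteli diagram that are invariant under the tail equivalence relation. We answer two questions. How many ergodic probability measures does a given diagram carry? When is the measure supplied by Perron--Frobenius theory the only one?

Diagrams with countably infinite levels model all aperiodic Borel automorphisms \cite{BDK}, and the number of ergodic probability measures classifies non-smooth aperiodic hyperfinite equivalence relations \cite{DJK}. For a stationary diagram with finite levels, these measures are listed by non-negative eigenvectors of the transposed incidence matrix, and a primitive matrix gives exactly one \cite{BKMS}. One would like an equally complete answer for infinite matrices.

\medskip
\textit{Perron--Frobenius theory and uniqueness.}
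Let $F$ be the incidence matrix of a stationary diagram. Suppose that $A=F^T$ is irreducible, aperiodic and recurrent, with Perron value $\lambda_A$ and right Perron eigenvector $\xi$. Giving mass $\xi_v\lambda_A^{-n}$ to each cylinder set that ends at the vertex $v$ of level $n$ defines a tail-invariant measure $\mu_A$ \cite{BJ}. We call it the \textit{Perron measure}.

Theorems 7.2 and 7.3 of \cite{BJKS} concern positive recurrent $A$ and measures that are positive on cylinder sets. The first asserts that $\mu_A$ is the only invariant probability measure when $\sum_v\xi_v=1$. The second asserts that, if $\mu_A$ is infinite and conservative, it is the only ergodic $\sigma$-finite invariant measure up to a factor. (We refer throughout to the arXiv text of \cite{BJKS} and have not compared it with a journal version.) Both assertions are false. The matrix
\[
A=\begin{pmatrix}
4&4&0&0&\cdots\\
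1&1&4&0&\cdots\\
0&1&1&4&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}
\]
is positive recurrent with $\xi_i=3^{-i}$, yet its diagram has continuum many ergodic probability measures, each positive on all cylinder sets (Proposition \ref{prop:counter}). The proofs in \cite{BJKS} let the level tend to infinity with the terminal vertex fixed. The ergodic theorem requires that vertex to follow a typical path, and typical paths may leave every finite set of vertices.

\medskip
\textit{Earlier work.}
Criteria for the exact number of ergodic measures on standard diagrams, notably those of finite rank, are given in \cite{BKK19}. For generalized diagrams, \cite{BKKW} describes the probability measures as an inverse limit, and \cite{BKK24,BKKW} classify them for several reducible families. Extension of measures from subdiagrams is studied in \cite{BJKRS}. For substitutions on infinite alphabets, see the sufficient conditions in \cite{DFMV} and the recent paper \cite{Wal}.

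The closest work is that of Barsky and Bezuglyi \cite{BB}. They prove a ratio test that is sufficient for the absence of probability measures, and they settle the specific matrix in \cite[Section 9, Problem 4]{BJKS}. The argument behind their test gives the easy half of our Proposition \ref{prop:var}. We prove the converse half, and then use it to count measures and to decide uniqueness.

Several of our tools are classical. Taking limits of uniform measures on finite paths is Vershik's ergodic method \cite{Ver}. Comparing an extremal solution with its time shift is a familiar device for space-time harmonic functions \cite{LS,KT}. Theorem \ref{thm:dich} is a symbolic counterpart of results on horocycle flows \cite{Sar,LL}. Part (1) of Theorem \ref{thm:perron} is close to the results of Aaronson, Nakada and Sarig on recurrent measures for Markov shifts \cite{ANS}. Section \ref{sec:band} uses standard Martin boundary arguments \cite{Woe}.

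\medskip
\textit{The outline of the paper and main results.}
Section \ref{sec:basic} fixes notation. In Section \ref{sec:number} we attach to an arbitrary diagram numbers $\Theta_0\le\Theta_1\le\cdots$, defined by counting finite paths. We prove that they converge to the number of ergodic probability measures (Theorem \ref{thm:number}). This answers the counting question in \cite[Section 9, Problem 2]{BJKS}.

Section \ref{sec:stat} treats stationary diagrams. Its main result, Theorem \ref{thm:main}, makes no assumption on the matrix: \textit{there is no tail-invariant probability measure, exactly one, or more than one, according as $\Theta_0=0$, $\Theta_0=1$, or $\Theta_0>1$.} When the rows of $A$ have finite sums,
\begin{equation}\label{eq:theta0}
\Theta_0=\sum_{v}\ \lim_{N\to\infty}\ \sup_{y}\ \frac{(A^N)_{vy}}{\sum_u (A^N)_{uy}} .
\end{equation}
Theorem \ref{thm:perron} gives the exact conditions under which the Perron measure is unique. Theorem \ref{thm:eigen} identifies all ergodic measures with extremal eigenvectors for a class of matrices that contains the stationary diagrams of bounded size from \cite{BJKS}. In Section \ref{sec:band} we list the ergodic measures for a class of banded matrices; the number of probability measures among them is $0$, $1$, $2$ or $2^{\aleph_0}$.

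Section \ref{sec:ex} contains the counterexamples, and uniquely ergodic diagrams with transient and with null recurrent matrices. It also gives an irreducible matrix with infinite Perron value that carries probability measures, which answers the general question in \cite[Section 9, Problem 4]{BJKS}. Finally, Theorem \ref{thm:borel} shows that no formula like \eqref{eq:theta0}, built from countably many operations, can decide uniqueness for all matrices. Section \ref{sec:open} says what remains open. The appendices contain the Perron--Frobenius facts we use and the calculations for the examples.

\section{Diagrams and measures: definitions and basic facts}\label{sec:basic}

This section sets up notation and recalls the standard properties of tail-invariant measures.

\subsection{Generalized Bratteli diagrams}

\begin{definition}
A \textit{generalized Bratteli diagram} $B$ consists of countably infinite levels $V_n$, $n\in\N_0$, and edges going from $V_n$ to $V_{n+1}$. Each vertex has an outgoing edge, and each vertex outside $V_0$ has a finite, non-zero number of incoming edges. We call $B$ \textit{locally finite} if each vertex also has finitely many outgoing edges.
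\end{definition}

Let $E(u,y)$ be the set of finite paths from $u$ to $y$. The incidence matrices are $F_n=(|E(u,y)|)_{y\in V_{n+1},u\in V_n}$, and $A_n=F_n^T$. The \textit{height} of $y\in V_n$ is $H^{(n)}_y=\sum_{u\in V_0}|E(u,y)|$.

The space of infinite paths starting in $V_0$ is $X_B$, and $v_n(x)$ is the vertex of $x\in X_B$ at level $n$. A finite path $\ol e$ from $V_0$ determines the cylinder set $[\ol e]$. Paths of length zero are allowed, so that $[v]=\{x:v_0(x)=v\}$ is a cylinder set. The tower over $v\in V_n$ is $X^{(n)}_v=\{x:v_n(x)=v\}$. Two paths are \textit{tail equivalent} if their edges agree from some level on.

\subsection{Tail-invariant measures}
A measure $\mu$ is \textit{tail-invariant} if $\mu([\ol e])$ depends only on the last vertex $v\in V_n$ of $\ol e$. We denote this value by $\mu^{(n)}_v$. Let $\M$ be the cone of tail-invariant Borel measures that are finite on cylinder sets, and let $\M_1$ be the set of probability measures in $\M$. Ergodic measures are understood to be non-zero. We write $e(B)\in\N_0\cup\{\infty\}$ for the number of ergodic measures in $\M_1$, and call $B$ \textit{uniquely ergodic} if $|\M_1|=1$.

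We use the following known facts.
\begin{enumerate}
\item[(F1)] The map $\mu\mapsto(\mu^{(n)})$ is a bijection from $\M$ onto the sequences of non-negative vectors with $A_n\mu^{(n+1)}=\mu^{(n)}$ for all $n$ \cite[Section 6]{BJKS}.
\item[(F2)] The restriction of $\mu\in\M$ to a tail-invariant Borel set lies in $\M$. If $\mu$ is ergodic, $\nu\in\M$ and $\nu\le\mu$, then $\nu$ is a multiple of $\mu$. Distinct ergodic measures in $\M_1$ are mutually singular.
\item[(F3)] Every non-zero $\mu\in\M$ is an integral of ergodic measures from $\M$. This is the ergodic decomposition \cite{GS}; almost every component is finite on the countably many cylinder sets.
\end{enumerate}
We do not exclude atoms. If all tail classes are infinite, as in every example below, then measures in $\M_1$ have none.

\subsection{Stationary diagrams and the shift}
The diagram is \textit{stationary} if all levels are copies of one set $V$ and $A_n=A$ for all $n$. Write $A^n=(a^{(n)}_{uv})$, and regard $V$ as a directed graph with $a_{uv}$ edges from $u$ to $v$. An \textit{eigenvector} will always be a non-zero, non-negative right eigenvector with a positive eigenvalue, unless it is called a left eigenvector. If $A\zeta=\lambda\zeta$, then $\mu_\zeta\in\M$ is defined by $\mu_\zeta^{(n)}=\lambda^{-n}\zeta$. Its total mass is $\sum_v\zeta_v$.

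The \textit{shift} $S:\M\to\M$ is given by $(S\mu)^{(n)}=\mu^{(n+1)}$. Thus $S\mu$ is a multiple of $\mu\ne0$ exactly when $\mu=\mu_\zeta$ for an eigenvector $\zeta$. Comparing values on cylinder sets gives one more fact.
\begin{enumerate}
\item[(F4)] If a path $\ol e$ of length $k$ ends at $v$, then $x\mapsto\ol e x$ carries the restriction of $S^k\mu$ to $[v]$ onto the restriction of $\mu$ to $[\ol e]$.
\end{enumerate}
Every $v$ is the end of such a path. Hence $0<S^k\mu(X_B)\le\mu(X_B)$ whenever $\mu\neq0$.

\section{The number of ergodic probability measures}\label{sec:number}

In this section $B$ is an arbitrary generalized Bratteli diagram. We compute the largest mass that an invariant measure can give to certain compact sets, and deduce a formula for $e(B)$. The proofs apply unchanged to diagrams with finite levels.

\begin{definition}\label{def:window}
A \textit{window} is a sequence $W=(W_n)$ of non-empty finite sets $W_n\subset V_n$. Let $X_W$ be the set of $x\in X_B$ with $v_n(x)\in W_n$ for all $n$. For $y\in V_n$, let $D^{(n)}_y(W)$ be the number of paths from $V_0$ to $y$ all of whose vertices lie in $W$. For a strictly positive vector $h$ on $V_0$, put $H^{(n)}_y(h)=\sum_{u\in V_0}h_u|E(u,y)|$ and
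\[
\theta_h(W)=\lim_{n\to\infty}\ \max_{y\in W_n}\frac{D^{(n)}_y(W)}{H^{(n)}_y(h)} .
\]
We write $\theta(W)$ when all $h_u=1$.
\end{definition}

The maxima are non-increasing in $n$, because $D^{(n+1)}(W)\le F_nD^{(n)}(W)$ and $H^{(n+1)}(h)=F_nH^{(n)}(h)$. So the limit exists.

\begin{prop}\label{prop:var}
For every window $W$ and every $h$,
\[
\theta_h(W)=\max\Big\{\nu(X_W):\ \nu\in\M,\ \sum_{u\in V_0}h_u\nu^{(0)}_u\le1\Big\}.
\]
\end{prop}

\begin{proof}
Write $\theta=\theta_h(W)$ and $D^{(n)}=D^{(n)}(W)$. For $\nu\in\M$,
\begin{equation}\label{eq:XW}
\nu(X_W)=\lim_{n\to\infty}\sum_{y\in W_n}D^{(n)}_y\nu^{(n)}_y,
\qquad
\sum_{y\in V_n}H^{(n)}_y(h)\nu^{(n)}_y=\sum_{u\in V_0}h_u\nu^{(0)}_u .
\end{equation}
Hence $\nu(X_W)\le\theta$ whenever the last sum is at most $1$.

For the converse, let $y_N\in W_N$ attain the maximum at level $N$, and set
\[
q^{(k)}_{N,u}=\frac{|E(u,y_N)|}{H^{(N)}_{y_N}(h)},\qquad u\in V_k,\ k\le N .
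\]
Splitting paths at an intermediate level gives, for $k<N$,
\[
A_kq_N^{(k+1)}=q_N^{(k)},\qquad
\sum_{u\in V_k}H^{(k)}_u(h)q^{(k)}_{N,u}=1,\qquad
\sum_{u\in W_k}D^{(k)}_uq^{(k)}_{N,u}\ge\theta .
\]
The second relation bounds each coordinate. So, along a subsequence of $N$, every $q^{(k)}_N$ converges coordinatewise to a vector $q^{(k)}$. By Fatou's lemma and the finiteness of $W_k$,
\[
A_kq^{(k+1)}\le q^{(k)},\qquad \sum_{u}h_uq^{(0)}_u\le1,\qquad \sum_{u\in W_k}D^{(k)}_uq^{(k)}_u\ge\theta .
\]

The first inequality may be strict, so we correct the vectors. As $m\to\infty$, the vectors $A_k\cdots A_{m-1}q^{(m)}$ decrease to a limit $p^{(k)}\le q^{(k)}$. Dominated convergence gives $A_kp^{(k+1)}=p^{(k)}$. By (F1), these vectors define $\nu\in\M$ with $\sum_uh_u\nu^{(0)}_u\le1$. For $m>k$,
\[
\sum_{u\in W_k}D^{(k)}_u\big(A_k\cdots A_{m-1}q^{(m)}\big)_u\ \ge\ \sum_{y\in W_m}D^{(m)}_yq^{(m)}_y\ \ge\ \theta .
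\]
Let $m\to\infty$ and then $k\to\infty$. By \eqref{eq:XW}, $\nu(X_W)\ge\theta$.
\end{proof}

\begin{definition}
For $v\in V_n$, put
\[
\rho^{(n)}_v=\sup\{\theta(W): W \text{ is a window with } W_n=\{v\}\},
\qquad \Theta_n=\sum_{v\in V_n}\rho^{(n)}_v .
\]
\end{definition}

\begin{lemma}\label{lem:rho}
We have $\rho^{(n)}_v=\sup_{\nu\in\M_1}\nu(X^{(n)}_v)$, where $\sup\emptyset=0$. If $B$ is locally finite, then
\begin{equation}\label{eq:rho}
\rho^{(n)}_v=\lim_{N\to\infty}\ \sup_{y\in V_N}\frac{H^{(n)}_v\,|E(v,y)|}{H^{(N)}_y}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:var}, $\theta(W)=\sup_{\nu\in\M_1}\nu(X_W)$. If $W_n=\{v\}$, then $X_W\subset X^{(n)}_v$. Conversely, given $\nu\in\M_1$ and $\varepsilon>0$, take $W_n=\{v\}$ and choose the other $W_k$ so that $\nu\{x:v_k(x)\notin W_k\}<\varepsilon2^{-k}$. Then $\nu(X_W)\ge\nu(X_v^{(n)})-2\varepsilon$. This proves the first claim.

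If $B$ is locally finite, the vertices that lie on paths through $v$ form a window $W$. It satisfies $X_W=X^{(n)}_v$ and $D^{(N)}_y(W)=H^{(n)}_v|E(v,y)|$ for $N\ge n$. This gives \eqref{eq:rho}.
\end{proof}

The fraction in \eqref{eq:rho} is the $(y,v)$ entry of a product of the usual stochastic incidence matrices. So in the locally finite case $\Theta_n$ is a sum of limiting column maxima of these products.

\begin{theorem}\label{thm:number}
For every generalized Bratteli diagram, the sequence $(\Theta_n)$ is non-decreasing and
\[
e(B)=\lim_{n\to\infty}\Theta_n .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rho} and tail invariance,
\[
\Theta_n=\sum_{\ol e}\ \sup_{\nu\in\M_1}\nu([\ol e]),
\]
where $\ol e$ runs over the paths of length $n$ from $V_0$. Such a sum cannot decrease when the partition is refined. If $e(B)=0$, then $\M_1=\emptyset$ by (F3), and all $\Theta_n$ vanish.

Let $\mu_1,\dots,\mu_k\in\M_1$ be distinct ergodic measures, and put $m=\mu_1+\dots+\mu_k$. If there are no others, then every $\nu\in\M_1$ is a convex combination of them. Hence $\nu\le m$ and $\Theta_n\le k$.

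In any case the $\mu_i$ are mutually singular, so $\max_i d\mu_i/dm=1$ almost everywhere. Let $f_{i,n}$ be the function equal to $\mu_i([\ol e])/m([\ol e])$ on each cylinder set of length $n$ and of positive measure. By martingale convergence, $f_{i,n}\to d\mu_i/dm$ almost everywhere, and $0\le f_{i,n}\le1$. Therefore
\[
\Theta_n\ge\sum_{\ol e}\max_i\mu_i([\ol e])=\int\max_if_{i,n}\,dm\longrightarrow m(X_B)=k .
\]
The two bounds prove the theorem for finite and for infinite $e(B)$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:rho}, $\M_1=\emptyset$ if and only if $\Theta_0=0$. For locally finite diagrams this says that the sufficient condition of \cite[Theorem 3.1]{BB} is also necessary.

The diagram proposed in \cite[Section 3]{BB} to show that the condition is not necessary is locally finite, but it does in fact satisfy the condition. Its matrix $F$ has diagonal $3,2,2,\dots$ and ones just above the diagonal. At level $N$ we have $H^{(N)}_1=3^N(1+N/3)$ and $H^{(N)}_y=3^N$ for $y\ge2$. For fixed $v\in V_0$, we have $|E(v,1)|\le3^N$ and $|E(v,y)|\le N^v2^N$ for $y\ge2$.
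\end{remark}

\section{Uniqueness of measures on stationary diagrams}\label{sec:stat}

From now on $B$ is stationary, with matrix $A=F^T$. We first give the general criterion, and then relate it to the Perron measure and to the other eigenvectors. Terminology for infinite matrices is recalled in Appendix \ref{app:PF}.

\subsection{The general criterion}
For a stationary diagram, uniqueness is already visible at level zero.

\begin{theorem}\label{thm:main}
Let $B$ be any stationary generalized Bratteli diagram. Then exactly one of the following holds.
\begin{enumerate}
\item $\Theta_0=0$, and there is no tail-invariant probability measure.
\item $\Theta_0=1$, and $B$ is uniquely ergodic. In this case $\rho=\rho^{(0)}$ is an eigenvector of $A$, and the measure is $\mu_\rho$.
\item $\Theta_0>1$, and there are at least two ergodic probability measures.
\end{enumerate}
If $B$ is locally finite, then $\Theta_0$ is given by \eqref{eq:theta0}.
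\end{theorem}

\begin{proof}
We use Lemma \ref{lem:rho}, which also gives the last sentence. If $\M_1=\emptyset$, then $\Theta_0=0$. Otherwise $\rho\ge\nu^{(0)}$ for each $\nu\in\M_1$, so $\Theta_0\ge1$. If $B$ is uniquely ergodic, equality holds. It remains to prove that $\Theta_0=1$ implies the conclusions of (2).

If $\Theta_0=1$, then $\M_1\ne\emptyset$ and $\nu^{(0)}=\rho$ for every $\nu\in\M_1$. Fix such a $\nu$. The total mass $c_n$ of $S^n\nu$ lies in $(0,1]$, so $c_n^{-1}S^n\nu\in\M_1$. Hence $\nu^{(n)}=c_n\rho$ for all $n$. Now (F1) gives $c_{n+1}A\rho=c_n\rho$. Thus $\rho$ is an eigenvector, its eigenvalue $\lambda$ equals $c_n/c_{n+1}$ for every $n$, and $\nu=\mu_\rho$.
\end{proof}

\subsection{Returning paths and the Perron measure}
The next result needs no irreducibility.

\begin{theorem}\label{thm:dich}
Let $\mu\in\M$ be ergodic, let $d\in\N$, and put $C=\{v:a^{(d)}_{vv}>0\}$. If the set of paths that visit $C$ infinitely often has positive measure, then $S^d\mu$ is a multiple of $\mu$.

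Consequently, either $\mu$ is given by an eigenvector of a power of $A$, or, for almost every $x$, the length of the shortest closed path through $v_n(x)$ tends to infinity.
\end{theorem}

\begin{proof}
The set $Y$ of paths that visit $C$ infinitely often is tail-invariant, so $\mu$ is concentrated on it. Adding or deleting initial edges does not affect membership in $Y$. By (F4), $\nu=S^d\mu$ is also concentrated on $Y$. For $v\in C$ and all $n$,
\begin{equation}\label{eq:dom}
\nu^{(n)}_v=\mu^{(n+d)}_v\le a^{(d)}_{vv}\mu^{(n+d)}_v\le\mu^{(n)}_v .
\end{equation}

Let $[\ol e]$ have length $n$. Stop each path of $[\ol e]$ at its first visit to $C$ at a level $\ge n$. This produces disjoint cylinder sets $[\ol e_j]\subset[\ol e]$ that end in $C$ and cover $[\ol e]\cap Y$. By \eqref{eq:dom},
\[
\nu([\ol e])=\sum_j\nu([\ol e_j])\le\sum_j\mu([\ol e_j])\le\mu([\ol e]).
\]
So $\nu\le\mu$, and (F2) applies. For the last claim, note that a sequence of lengths that does not tend to infinity takes some value $d$ infinitely often.
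\end{proof}

Call a path \textit{escaping} if it visits each vertex of $V$ only finitely often. A window \textit{avoids} $o\in V$ if $o\notin W_n$ for all $n$. The following theorem replaces \cite[Theorems 7.2 and 7.3]{BJKS}.

\begin{theorem}\label{thm:perron}
Let $A$ be irreducible and aperiodic, and fix $o\in V$.
\begin{enumerate}
\item If $A$ is not recurrent, every measure in $\M$ is concentrated on escaping paths. If $A$ is recurrent, then $\mu_A$ is ergodic, and every measure in $\M$ has the form $c\mu_A+\nu$, where $c\ge0$ and $\nu\in\M$ is concentrated on escaping paths.
\item Let $A$ be recurrent and $\sum_v\xi_v=1$. Then $\M_1=\{\mu_A\}$ if and only if $\theta(W)=0$ for every window avoiding $o$.
\item Let $A$ be recurrent. Then $\M=\R_+\mu_A$ if and only if $\theta_h(W)=0$ for every $h$ and every window avoiding $o$. This never happens when $B$ is locally finite.
\end{enumerate}
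\end{theorem}

\begin{proof}
(1) Let $\mu\in\M$ be ergodic and not concentrated on escaping paths. Then some vertex $w$ is visited infinitely often on a set of positive measure. By aperiodicity, there is $d$ with $a^{(d)}_{ww}>0$ and $a^{(d+1)}_{ww}>0$. By Theorem \ref{thm:dich}, both $S^d\mu$ and $S^{d+1}\mu$ are positive multiples of $\mu$. Hence so is $S\mu$, and $\mu=\mu_\zeta$ for an eigenvector $\zeta$. The Markov chain $P_\zeta$ is not transient. By Lemma \ref{lem:chain}, $A$ is recurrent and $\mu$ is a multiple of $\mu_A$.

For a general $\mu\in\M$, apply (F3) to its restriction to the non-escaping paths. This restriction is zero if $A$ is not recurrent, and is a multiple of $\mu_A$ otherwise. In the recurrent case, $\mu_A$-almost every path visits every vertex infinitely often. So the restriction of $\mu_A$ to any tail-invariant Borel set is a multiple of $\mu_A$. Thus $\mu_A$ is ergodic.

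(2) and (3). If $W$ avoids $o$, then $\mu_A(X_W)=0$. By Proposition \ref{prop:var}, uniqueness implies the stated condition in each case.

Suppose that uniqueness fails. By (1), there is a non-zero $\nu\in\M$ concentrated on escaping paths, and in case (2) it has total mass at most $1$. For some $k$, the paths that miss $o$ at all levels $\ge k$ have positive measure. By (F4), $\nu'=S^k\nu$ gives positive mass to the set of paths in some $[v]$ that never visit $o$. This mass is finite. Choosing large finite sets as in Lemma \ref{lem:rho}, we find a window $W$ avoiding $o$ with $\nu'(X_W)>0$. Choose $h$ with $\sum_uh_u\nu'([u])\le1$; in case (2) take all $h_u=1$. Proposition \ref{prop:var} gives $\theta_h(W)>0$.

Finally, if $B$ is locally finite, every $\lambda>\lambda_A$ has an eigenvector by Lemma \ref{lem:martin}. Its measure is not a multiple of $\mu_A$.
\end{proof}

Since $\mu_A+\nu$ is positive on cylinder sets for every $\nu\in\M$, the criteria are unchanged if only such measures are allowed.

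\subsection{Ergodic measures and extremal eigenvectors}
An eigenvector $\zeta$ is \textit{extremal} if every eigenvector $\zeta'\le\zeta$ with the same eigenvalue is a multiple of $\zeta$.

\begin{theorem}\label{thm:eigen}
Suppose that $A^d$ has positive diagonal for some $d\in\N$. Then $\mu\mapsto\mu^{(0)}$ is a bijection from the ergodic measures in $\M$ onto the extremal eigenvectors of $A^d$. If $\mu^{(0)}$ has eigenvalue $\kappa$, then $\mu^{(dn)}=\kappa^{-n}\mu^{(0)}$. In particular, $B$ is uniquely ergodic if and only if $A^d$ has exactly one summable eigenvector up to a factor.
\end{theorem}

\begin{proof}
Telescoping to the levels $0,d,2d,\dots$ changes neither the tail relation nor $\M$, so we may assume $d=1$. By Theorem \ref{thm:dich}, an ergodic measure has the form $\mu_\zeta$. The vector $\zeta$ is extremal by (F2).

Conversely, let $\zeta$ be extremal with eigenvalue $\lambda$, and let $Y$ be a tail-invariant Borel set. Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu_\zeta$ to $Y$ and to its complement. The diagonal of $A$ is positive, so $S\mu_i\le\mu_i$ as in \eqref{eq:dom}. Restricting the identity $S\mu_1+S\mu_2=\lambda^{-1}\mu_\zeta$ to $Y$ therefore gives $S\mu_1=\lambda^{-1}\mu_1$. By extremality, $\mu_1$ is a multiple of $\mu_\zeta$. So $Y$ is null or conull.

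The last claim follows from (F3), since every summable eigenvector defines a finite measure.
\end{proof}

The hypothesis holds with $d=2$ for symmetric matrices. It also holds with $d=2$ for stationary diagrams of bounded size under the convention of \cite[Section 3]{BJKS}, which requires edges between $v$ and $v\pm t$ for a fixed $t$ and all $v\in\Z$.

\begin{corol}\label{cor:eigen}
Let $A$ be irreducible and aperiodic, and let $A^d$ have positive diagonal.
\begin{enumerate}
\item Every non-zero measure in $\M$ is positive on all cylinder sets. If $\lambda_A=\infty$, then $\M=\{0\}$.
\item Let $A$ be recurrent with summable $\xi$. Then $B$ is uniquely ergodic if and only if $A$ has no summable eigenvector with eigenvalue greater than $\lambda_A$. This is the case if the left Perron eigenvector $\eta$ is bounded, and in particular if $A$ is symmetric or has equal column sums.
\end{enumerate}
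\end{corol}

\begin{proof}
(1) The matrix $A^d$ is irreducible with Perron value $\lambda_A^d$. So its eigenvectors are strictly positive and have eigenvalue at least $\lambda_A^d$ (Lemma \ref{lem:chain}). Apply Theorem \ref{thm:eigen} and (F3).

(2) A summable eigenvector with a larger eigenvalue gives a second probability measure. Suppose that there is none, and let $\mu\in\M_1$ be ergodic, with $S^d\mu=\lambda^{-d}\mu$. The finite measure $\mu'=\sum_{j=0}^{d-1}\lambda^jS^j\mu$ satisfies $S\mu'=\lambda^{-1}\mu'$. So it comes from a summable eigenvector of $A$, and $\lambda=\lambda_A$. Then $\mu\le\mu'=c\mu_A$, and $\mu$ is a multiple of $\mu_A$.

If $\eta$ is bounded and $\zeta$ is a summable eigenvector with eigenvalue $\lambda$, then $0<\eta\cdot\zeta<\infty$ and $\lambda\,\eta\cdot\zeta=\eta A\zeta=\lambda_A\,\eta\cdot\zeta$. So $\lambda=\lambda_A$. For symmetric $A$ we may take $\eta=\xi$. If all column sums equal $c$, then summing the entries of $A\xi=\lambda_A\xi$ gives $c=\lambda_A$, and $\eta$ is constant.
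\end{proof}

Part (1) applies to the tridiagonal matrix with diagonal $2,3,4,\dots$ from \cite[Section 9, Problem 4]{BJKS}. It excludes the probability measures, as was proved in \cite{BB}, and also all infinite measures that are finite on cylinder sets.

\section{Banded incidence matrices}\label{sec:band}

Here the eigenvectors in Theorem \ref{thm:eigen} can be listed. Throughout this section $V=\Z$ and, for some $t\in\N$,
\begin{equation}\label{eq:band}
a_{uv}=0\ \text{ if } |u-v|>t,\qquad a_{uv}>0\ \text{ if } |u-v|\le1 .
\end{equation}
By telescoping, the results extend to matrices some power of which satisfies \eqref{eq:band}.

Let $\Phi_\lambda(u,v)$ be the sum of $\lambda^{-|\gamma|}$ over the paths $\gamma$ from $u$ to $v$ that meet $v$ only at their end, where $|\gamma|$ is the length. The Green function $G_\lambda$ and the set $\Lambda$ of $\lambda$ for which it is finite are defined in Appendix \ref{app:PF}.

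\begin{theorem}\label{thm:band}
Assume \eqref{eq:band}.
\begin{enumerate}
\item For each $\lambda\in\Lambda$ and each sign there is, up to a factor, exactly one eigenvector $\zeta^\pm_\lambda$ with eigenvalue $\lambda$ whose measure is concentrated on the paths with $v_n\to\pm\infty$. These measures, together with $\mu_A$ when $A$ is recurrent, are all the ergodic measures in $\M$ up to factors.
\item The vector $\zeta^\pm_\lambda$ is summable if and only if
\[
\sum_{v\ge1}\frac1{\Phi_\lambda(0,\pm v)}<\infty\qquad\text{and}\qquad\sum_{v\ge1}\Phi_\lambda(\mp v,0)<\infty .
\]
For each sign, the set $I_\pm$ of such $\lambda\in\Lambda$ is an interval, possibly empty or a point.
\item The number of ergodic probability measures is $0$, $1$, $2$ or $2^{\aleph_0}$. If $A$ is recurrent with summable $\xi$, it is $1$ or $2^{\aleph_0}$. In that case it is $1$ if and only if the first series in (2) diverges for both signs and all $\lambda>\lambda_A$.
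\end{enumerate}
\end{theorem}

\begin{proof}
We treat the sign $+$; the other sign is symmetric. Let $A\zeta=\lambda\zeta$. The chain $P_\zeta$ started at $u$ hits $v$ with probability $\Phi_\lambda(u,v)\zeta_v/\zeta_u$. Since $\lambda\zeta_{u\pm1}\ge\zeta_u$, the chain steps from $u$ to each of $u\pm1$ with probability at least $\lambda^{-2}$. Call $\zeta$ \textit{rightward} if the chain tends to $+\infty$ almost surely from every starting point.

\textit{Uniqueness.} Let $\zeta$ be rightward and $u\le v$. The chain started at $u$ enters $[v,v+t)$ almost surely, and then hits $v$ with probability at least $\lambda^{-2t}$. Thus
\begin{equation}\label{eq:harnack}
\lambda^{-2t}\le\Phi_\lambda(u,v)\,\zeta_v/\zeta_u\le1\qquad(u\le v).
\end{equation}
Taking $u=0$ or $v=0$, we see that any two rightward eigenvectors $\zeta,\zeta'$ with eigenvalue $\lambda$ have a ratio bounded above and below. Put $s=\inf_v\zeta_v/\zeta'_v$. If $\zeta-s\zeta'$ were non-zero, it would be a rightward eigenvector, because its measure is at most $\mu_\zeta$. It would then dominate a positive multiple of $\zeta'$, contrary to the choice of $s$. So $\zeta=s\zeta'$. Any eigenvector below $\zeta$ with the same eigenvalue is rightward, so $\zeta$ is extremal.

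\textit{Existence.} Let $\lambda\in\Lambda$. By Lemma \ref{lem:martin}, the vectors $G_\lambda(\cdot,y)/G_\lambda(0,y)$ converge along some sequence $y\to+\infty$ to an eigenvector $\zeta$ with $\zeta_0=1$. Fix $w\ge1$. For $w\le u<w+t$, let $\Psi(u)$ be the sum of $\lambda^{-|\gamma|}$ over the paths from $0$ to $u$ that meet $[w,\infty)$ only at their end. For $y\ge w$,
\[
G_\lambda(0,y)=\sum_{w\le u<w+t}\Psi(u)\,G_\lambda(u,y),\qquad\text{and hence}\qquad \sum_{w\le u<w+t}\Psi(u)\,\zeta_u=1 .
\]
The last sum is the probability that the chain from $0$ reaches $[w,\infty)$. So the chain is almost surely unbounded above. It is transient and has bounded jumps, so it tends to $+\infty$. Every vertex can be reached from $0$, hence $\zeta$ is rightward.

\textit{Completeness of the list.} By Theorem \ref{thm:eigen}, the measures just found are ergodic, and every ergodic measure is some $\mu_\zeta$. If the eigenvalue is not in $\Lambda$, this is a multiple of $\mu_A$. Otherwise almost every path tends to $+\infty$ or to $-\infty$. Both events are tail-invariant, so one of them is conull. This proves (1).

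The test in (2) follows from \eqref{eq:harnack}. Since $\Phi_\lambda$ decreases in $\lambda$, the first series converges on an initial segment of $\Lambda$ and the second on a final segment. So $I_\pm$ is an interval.

If there is no finite Perron measure, the number in (3) is $|I_+|+|I_-|$. If $A$ is recurrent with summable $\xi$, then $\Phi_\lambda(v,0)\le\Phi_{\lambda_A}(v,0)=\xi_v/\xi_0$, so the second series always converges. Then $I_\pm$ is an initial segment of $\Lambda=(\lambda_A,\infty)$, and is empty or has cardinality $2^{\aleph_0}$.
\end{proof}

\section{Examples and the sharpness of the criteria}\label{sec:ex}

We show that recurrence properties do not decide uniqueness, and that the hypotheses and quantifiers above are needed. Propositions \ref{prop:counter} and \ref{prop:transient} are proved in Appendix \ref{app:ex}.

\subsection{Tridiagonal matrices}

\begin{example}\label{ex:abc}
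Let $a,b,c\in\N$ with $c^2>ab$. Define $A$ on $V=\N_0$ by $a_{00}=1+c$, $a_{ii}=1$ for $i\ge1$, and $a_{i,i+1}=b$, $a_{i+1,i}=a$ for $i\ge0$. All other entries are zero.
\end{example}

\begin{prop}\label{prop:counter}
This matrix is irreducible, aperiodic and positive recurrent, with $\xi_i=(a/c)^i$. Up to factors, the ergodic measures in $\M$ are those of the eigenvectors
\[
\zeta_i(z)=(bz-c)\,z^i+\Big(c-\frac az\Big)\Big(\frac a{bz}\Big)^i,\qquad \lambda=1+bz+\frac az,\qquad z\ge\frac cb .
\]
They are non-atomic and positive on all cylinder sets. Moreover:
\begin{enumerate}
\item For $(a,b,c)=(1,4,3)$, the vector $\xi$ is summable and the measure is finite for every $z\in[3/4,1)$.
\item For $(a,b,c)=(2,1,2)$, all these measures are infinite.
\end{enumerate}
In both cases some order gives a Vershik map that preserves all of them, and $\mu_A$ is conservative. So (1) contradicts \cite[Theorem 7.2]{BJKS}, and (2) contradicts \cite[Theorem 7.3]{BJKS}.
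\end{prop}

\begin{example}\label{ex:gauge}
Put $g_i=2^{-\lfloor\sqrt{|i|}\rfloor}$. Let $A$ have the integer entries $a_{ij}=m_{ij}g_i/g_j$, where $M=(m_{ij})$ is one of the following tridiagonal matrices:
\begin{enumerate}
\item[(a)] $V=\N_0$, $m_{ii}=1$, $m_{i,i+1}=m_{i+1,i}=2$;
\item[(b)] $V=\Z$, $m_{ii}=1$, $m_{i,i+1}=4$, $m_{i+1,i}=2$.
\end{enumerate}
\end{example}

\begin{prop}\label{prop:transient}
Both diagrams are uniquely ergodic. In case (a) the matrix is transient. In case (b) it is null recurrent with $\lambda_A=1+4\sqrt2$, the Perron measure is infinite, and the unique probability measure has eigenvalue $7$.
\end{prop}

\subsection{Measures that do not come from eigenvectors}

\begin{example}\label{ex:ray}
Take vertices $o=u_0=z_0$ and $u_k,z_k$ for $k\ge1$. For $k\ge1$, draw two edges $u_{k-1}\to u_k$, one edge $u_k\to z_k$ and one edge $z_k\to z_{k-1}$. Add $l_k$ loops at $z_k$ for $k\ge0$, with $l_0=1$. The matrix is irreducible and aperiodic, and the diagram is locally finite.
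\end{example}

\begin{prop}
For every choice of $(l_k)$, this diagram has a tail-invariant probability measure that is positive on all cylinder sets. It also has ergodic probability measures that are not given by an eigenvector of any power of $A$.
\end{prop}

\begin{proof}
For $j\ge0$, define $\nu_j$ as follows. Choose uniformly a path from $V_0$ to the vertex $o$ of level $j$. Then follow $u_1,u_2,\dots$, choosing each of the two parallel edges with probability $1/2$. Every path that ends at $u_k$ on level $j+k$ has this form, so $\nu_j$ is tail-invariant.

It is the only measure in $\M_1$ concentrated on the tail-invariant set where $v_n=u_{n-j}$ for all $n\ge j$. So it is ergodic. For $d\ge1$, the measure $S^d\nu_j$ is concentrated on the disjoint set where $v_n=u_{n+d-j}$ for large $n$. So it is not a multiple of $\nu_j$.

Every finite path can be continued to $o$. Hence $\sum_{j\ge0}2^{-j-1}\nu_j$ is positive on all cylinder sets.
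\end{proof}

With $l_k=k+1$ we have $\lambda_A=\infty$. So an irreducible aperiodic matrix with infinite Perron value can carry a finite measure, as asked in \cite[Section 9, Problem 4]{BJKS}. With $l_k=0$ for $k\ge1$, the matrix has bounded entries and is banded for the order $o,u_1,z_1,u_2,z_2,\dots$. So bandedness cannot replace the hypothesis of Theorem \ref{thm:eigen}.

\subsection{There is no Borel criterion}
For locally finite diagrams, \eqref{eq:theta0} is a Borel function of the entries of $A$. The general criteria involve all windows, of which there are uncountably many. This cannot be avoided.

Give the matrices over a fixed countable set $V$ the product topology. Let $\mathcal P$ be the set of irreducible, aperiodic, positive recurrent matrices $A$ with summable $\xi$ and all column sums equal to $2$.

\begin{theorem}\label{thm:borel}
There is a continuous map $T\mapsto A_T$ from the space of trees on $\N$ into $\mathcal P$ such that the diagram of $A_T$ is uniquely ergodic if and only if $T$ has no infinite branch. Consequently, no Borel set of matrices meets $\mathcal P$ exactly in the uniquely ergodic ones.
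\end{theorem}

\begin{proof}
Enumerate the non-empty finite sequences of natural numbers as $s_1,s_2,\dots$, so that $s_k$ has length at most $k$. Let $V$ consist of these sequences, the empty sequence $o$, and further vertices $z_1,z_2,\dots$. Given a tree $T$, let each vertex have two incoming edges:
\begin{itemize}
\item $o$ receives one from $o$ and one from $z_1$;
\item $z_k$ receives one from $z_{k+1}$ and one from $s_k$;
\item $s_k$ receives both from its parent (the sequence with the last term removed) if $s_k\in T$, and both from $o$ otherwise.
\end{itemize}
The matrix $A_T$ depends continuously on $T$. It is irreducible, and the loop at $o$ makes it aperiodic.

The stochastic matrix $\frac12A_T^{\,T}$ describes a walk that follows edges backwards. From $o$, it returns at once with probability $1/2$. With probability $2^{-k-1}$, it goes through $z_1,\dots,z_k,s_k$ and returns within $2k+1$ steps in all. The mean return time is finite, so the walk has a stationary distribution $\xi$, and $A_T\xi=2\xi$. The walk returns to $o$ at time $n$ with probability $2^{-n}a^{(n)}_{oo}$. Hence $A_T$ is recurrent with Perron value $2$ and constant left eigenvector. Therefore $A_T\in\mathcal P$.

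From $z_k$, a forward path is forced to reach $o$. So a path that eventually avoids $o$ eventually moves only from parent to child inside $T$. If $T$ has no infinite branch, there are no escaping paths, and Theorem \ref{thm:perron}(1) gives unique ergodicity.

If $T$ has an infinite branch, let $W_n$ consist of its initial segment $y$ of length $n+1$. This window avoids $o$, and $D^{(n)}_y(W)=H^{(n)}_y=2^n$. So $\theta(W)=1$, and uniqueness fails by Theorem \ref{thm:perron}(2).

The set of trees without infinite branches is complete coanalytic, and hence not Borel \cite[Theorem 27.1]{Kec}. This gives the last claim.
\end{proof}

\section{Open problems}\label{sec:open}

The results above do not settle the following questions.
\begin{enumerate}
\item Theorem \ref{thm:dich} gives no description of the ergodic measures for which the shortest closed paths through $v_n(x)$ grow without bound. Can they be listed for banded matrices with bounded entries?
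\item Which finite values can $e(B)$ take when $A$ is irreducible and aperiodic and the Perron measure is finite? Under \eqref{eq:band}, the only such value is $1$.
\item Theorem \ref{thm:number} does not distinguish countably many ergodic measures from continuum many. Is there a comparable test that does?
\end{enumerate}

\appendix
\section{Eigenvectors of infinite matrices}\label{app:PF}

Let $A$ be the matrix of a stationary diagram, and suppose that it is irreducible. Its \textit{Perron value} $\lambda_A=\limsup_n(a^{(n)}_{vv})^{1/n}\le\infty$ does not depend on $v$. If $A$ is aperiodic, the upper limit is a limit. The Green function
\[
G_\lambda(u,v)=\sum_{n\ge0}a^{(n)}_{uv}\lambda^{-n}
\]
is finite for all pairs or for none. Let $\Lambda$ be the set of $\lambda\in(0,\infty)$ for which it is finite. If $\lambda_A<\infty$, then $A$ is \textit{transient} when $\Lambda=[\lambda_A,\infty)$ and \textit{recurrent} when $\Lambda=(\lambda_A,\infty)$.

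\begin{theorem}[Vere-Jones; see {\cite[Chapter 7]{Kit}}]\label{thm:PF}
An irreducible, aperiodic, recurrent matrix has strictly positive right and left eigenvectors $\xi$ and $\eta$ for $\lambda_A$, each unique up to a factor. It is positive recurrent if $\eta\cdot\xi<\infty$, and null recurrent otherwise.
\end{theorem}

\begin{lemma}\label{lem:chain}
Let $A$ be irreducible and aperiodic, and let $\zeta$ be an eigenvector with eigenvalue $\lambda$. Then $\zeta$ is strictly positive and $\lambda\ge\lambda_A$. Under $\mu_\zeta$ conditioned on $[u]$, the sequence $(v_n)$ is the Markov chain $P_\zeta$ with transition probabilities $a_{vw}\zeta_w/(\lambda\zeta_v)$, started at $u$. This chain is transient if $\lambda\in\Lambda$. Otherwise it is recurrent, $A$ is recurrent, $\lambda=\lambda_A$, and $\zeta$ is a multiple of $\xi$.
\end{lemma}

\begin{proof}
Positivity follows from $\lambda^n\zeta_u\ge a^{(n)}_{uv}\zeta_v$. The transition probabilities are read off from cylinder sets. The chain returns to $v$ at time $n$ with probability $a^{(n)}_{vv}\lambda^{-n}\le1$. Hence $\lambda\ge\lambda_A$, and the chain is transient exactly when $G_\lambda(v,v)<\infty$. Theorem \ref{thm:PF} gives the rest.
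\end{proof}

The next fact is classical; see \cite{Pru,Woe}.

\begin{lemma}\label{lem:martin}
Let $A$ be irreducible with finite row sums. Let $\lambda\in\Lambda$ and $o\in V$, and let $y_1,y_2,\dots$ be distinct vertices. Then a subsequence of $K_j=G_\lambda(\cdot,y_j)/G_\lambda(o,y_j)$ converges coordinatewise to an eigenvector with eigenvalue $\lambda$.
\end{lemma}

\begin{proof}
We have $AK_j\le\lambda K_j$, with equality in every coordinate except $y_j$. Hence $a^{(n)}_{ou}K_j(u)\le\lambda^n$, and each coordinate is bounded in $j$. Take a convergent subsequence. The limit equals $1$ at $o$, and it satisfies the eigenvalue equation because each row of $A$ has finitely many non-zero entries.
\end{proof}

\section{Calculations for the tridiagonal examples}\label{app:ex}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The vectors $\xi_i=(a/c)^i$ and $\eta_i=(b/c)^i$ are right and left eigenvectors for $\lambda_0=1+c+ab/c$. From $i\ge1$, the chain $P_\xi$ moves down with probability $c/\lambda_0$ and up with the smaller probability $ab/(c\lambda_0)$. So it is recurrent. By Lemma \ref{lem:chain}, $A$ is recurrent and $\lambda_A=\lambda_0$. Since $\eta\cdot\xi<\infty$, it is positive recurrent.

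The equation $A\zeta=\lambda\zeta$ determines $\zeta$ from $\zeta_0$. So each $\lambda\ge\lambda_A$ has at most one eigenvector up to a factor, and that eigenvector is extremal. As $z$ runs over $[c/b,\infty)$, the number $\lambda=1+bz+a/z$ increases from $\lambda_A$ to infinity. The formula for $\zeta_i(z)$ solves $a\zeta_{i-1}+\zeta_i+b\zeta_{i+1}=\lambda\zeta_i$ for all $i\in\Z$. The equation in row $0$ then reduces to $a\zeta_{-1}=c\zeta_0$, and both sides equal $c(bz-a/z)$. Also $bz-c\ge0$ and $c-a/z>0$, so $\zeta(z)$ is strictly positive. Theorem \ref{thm:eigen} now gives the list of ergodic measures.

Since $a/(bz)<z$, we have $\zeta_i(z)\le Cz^i$ for a constant $C$. As $v_n\le v_0+n$ and $\max(1,z)<\lambda$, the measures have no atoms. The same bound proves (1), and (2) is clear from the formula.

In case (1), each vertex $i\ge1$ receives four parallel edges from $i-1$, and $0$ has four loops. Choose the minimal and the maximal incoming edge among these. The sets of infinite minimal and maximal paths are then countably infinite. So a Vershik map exists, and it preserves every non-atomic measure in $\M$.

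In case (2), take the two edges from $i+1$ to $i$ as the minimal and the maximal edge. There are then no infinite minimal or maximal paths, and the Vershik orbits are the tail classes. In both cases $\mu_A$ is ergodic and non-atomic for an invertible map, so it is conservative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transient}]
The powers of $A$ and $M$ have the same diagonal entries. The eigenvectors of $A$ are the vectors $(g_i\omega_i)$, where $\omega$ is an eigenvector of $M$. The sequence $g$ is summable against any polynomial, but not against an exponentially growing sequence. By Theorem \ref{thm:eigen}, it suffices to find the summable eigenvectors of $A$.

(a) Up to a factor, the solution of $M\omega=\lambda\omega$ is $\omega_i=i+1$ for $\lambda=5$, and $\omega_i=\sinh((i+1)s)$ for $\lambda=1+4\cosh s>5$. For $0<\lambda=1+4\cos s<5$, it is $\sin((i+1)s)$, which changes sign. So only $\lambda=5$ gives a summable eigenvector of $A$. The corresponding chain has up and down probabilities in the ratio $(i+2):i$. It is transient, because $\sum_n\prod_{i=1}^n i/(i+2)<\infty$. Thus $5\in\Lambda$, while Lemma \ref{lem:martin} gives $\Lambda\subset[5,\infty)$. So $A$ is transient.

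(b) For $z>0$, the vector $\omega_i=z^i$ has eigenvalue $1+4z+2/z$. For $z=1/\sqrt2$, the chain is a lazy simple random walk on $\Z$. So $A$ is null recurrent with $\lambda_A=1+4\sqrt2$, and $\xi_i=g_i2^{-i/2}$ is not summable. For $\lambda>\lambda_A$, every eigenvector of $M$ is a non-negative combination of the two exponentials with that eigenvalue. The vector $(g_iz^i)$ is summable only for $z=1$, which gives $\lambda=7$.
\end{proof}

\end{document}
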